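# The exact moment condition for the existence of marked Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rœlly and Zass constructed infinite-volume Gibbs point processes with unbounded marks under four hypotheses: stability, a random finite range, a locally uniform stability of the conditional energy, and a super-exponential moment of the marks. We remove the local stability, allow interactions of infinite range, and replace the moment hypothesis by the optimal one. For spherical grains, our condition is necessary and sufficient for every stable quasilocal energy to have a Gibbs measure, including at the critical activity. When it fails, there is a stable pair interaction, vanishing for disjoint balls, that has no Gibbs measure at all.

## 1. Introduction

Consider points $x\in\mathbb R^d$ with marks $m$ of law $R$, where a marked point interacts through a ball of radius $\|m\|$.

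**Previous results.** The general existence theorem in this setting is due to Rœlly and Zass [RZ], who built on Dereudre's treatment of the Quermass model [D]. Fix $\delta>0$, put $w_\delta(m)=1+\|m\|^{d+\delta}$, and let $\mathcal M^t$ be the set of configurations with $\sum_{|x|<l}w_\delta(m)\le tl^d$ for all integers $l\ge1$. Their theorem gives a Gibbs measure under the following hypotheses.

- $(\mathcal H_m)$: $\int e^{\|m\|^{d+2\delta}}R(dm)<\infty$.
- $(\mathcal H_{st})$: $H(\gamma)\ge-c\sum_{(x,m)\in\gamma}w_\delta(m)$.
- $(\mathcal H_r)$: on $\mathcal M^t$, the conditional energy in a bounded set $\Lambda$ has an explicit finite range, which is bounded in terms of $\Lambda$ and $t$.
- $(\mathcal H_{loc.st})$: the conditional energy in $\Lambda$ satisfies a bound like $(\mathcal H_{st})$, uniformly over boundary conditions in $\mathcal M^t$.

Petráková [P] made the range hypothesis more flexible and kept the other three. To my knowledge, this is the best general result. A super-exponential moment is also assumed in the later work on path space [Z] and on the Asakura–Oosawa model [JKSZ].

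Weaker moments suffice under special structure, such as non-negative pair potentials or bounded Papangelou intensities [J, B], but those results do not cover general stable energies. For unmarked points, Dereudre and Vasseur [DV] treat stable energies of infinite range under a regularity hypothesis formulated in expectation.

**What is new.** Suppose $H(\gamma)\ge-\sum\psi(m)$, and put $\nu=ze^{\psi}R$, where $z$ is the activity. For balls, the exact condition is that $\nu$ has finite mass $a$ and
$$\int e^{\lambda\,\mathrm{vol}\,B(0,\|m\|)}\,\nu(dm)<\infty\qquad\text{for all }\lambda<a .$$
Theorem A proves existence under this condition, with no local stability and with infinite range allowed. It also applies to grains of any shape. Theorem B proves the converse for balls.

## 2. Setting and results

Let $S$ be a standard Borel space, $R$ a probability measure on $S$, and $z>0$. (The compactness theorem [GZ] used in [RZ] likewise concerns Polish mark spaces.) Write $B(x,s)$ for closed balls, $B_s=B(0,s)$ and $\Lambda_k=[-k,k)^d$. The symbol $|\cdot|$ denotes norm, volume or cardinality.

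Each mark $m$ carries a compact set $K_m\ni0$, depending measurably on $m$. Put
$$r(m)=\max_{y\in K_m}|y|,\qquad V_l(m)=|K_m+B_l|.$$
The *grain* of $\mathbf x=(x,m)\in\mathcal E=\mathbb R^d\times S$ is $x+K_m$. The *ball case* is $K_m=B_{r(m)}$.

A configuration is a set $\gamma\subset\mathcal E$ with distinct locations, finitely many in each bounded set. Write $\gamma_\Lambda$ for its restriction to $\Lambda\times S$, and $\gamma_k=\gamma_{\Lambda_k}$.

An *energy* is a measurable, translation-invariant map $H$ from finite configurations to $(-\infty,\infty]$ with $H(\emptyset)=0$. As usual it is hereditary: subsets of a configuration of finite energy have finite energy. A configuration is *admissible* if all its finite subsets have finite energy. For admissible $\xi$ and finite $\zeta$, put
$$H(\zeta\mid\xi)=\lim_{k\to\infty}\big[H(\zeta\cup\xi_k)-H(\xi_k)\big],\qquad h(\mathbf x,\xi)=H(\{\mathbf x\}\mid\xi),$$
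when the limit exists. The value is $+\infty$ if $\zeta$ and $\xi$ share a location.

A *Gibbs measure* is a probability measure on admissible configurations satisfying the DLR equations. That is, for every bounded Borel set $\Lambda$, almost surely $e^{-H(\cdot\mid\gamma_{\Lambda^c})}$ is defined and integrable for the Poisson process of intensity $z\,dx\,R(dm)$ in $\Lambda$, and after normalisation it is the conditional density of $\gamma_\Lambda$ given $\gamma_{\Lambda^c}$.

**Stability and moments.** Fix a measurable $\psi:S\to\mathbb R$. Call $H$ *$\psi$-stable* if $H(\gamma)\ge-\sum_{(x,m)\in\gamma}\psi(m)$ for all finite $\gamma$. Put
$$\nu=ze^\psi R,\qquad a=\nu(S).$$
Our moment condition is
$$a<\infty\quad\text{and}\quad\int e^{\lambda V_l}\,d\nu<\infty\ \text{ for all }\lambda<a,\ l\ge1.\tag{M}$$
In the ball case $V_l$ may be replaced by $|B_{r(m)}|$, because $|B_{s+l}|/|B_s|\to1$ as $s\to\infty$.

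**Quasilocality.** A *weight* is either $w\equiv1$ or a measurable $w:S\to[1,\infty)$ with $\int e^{\varepsilon w}d\nu<\infty$ for some $\varepsilon>0$. For a sequence $\mathbf t=(t_0,t_1,\dots)$ of positive numbers, let $\Omega(\mathbf t)$ be the set of admissible $\gamma$ such that, for every integer $l\ge1$,
$$\sum_{(x,m)\in\gamma,\ |x|\le l}w(m)\le t_0l^d,\qquad\text{and every grain meeting }B_l\text{ has }r(m)\le t_l .$$
This set is closed under taking subsets. A configuration is *tempered* if it lies in some $\Omega(\mathbf t)$.

Call $H$ *quasilocal* if, for some weight and every $\mathbf t$, there are measurable functions $\varepsilon_k:\mathcal E\to[0,\infty]$ tending to $0$ pointwise such that
$$|h(\mathbf x,\gamma)-h(\mathbf x,\gamma_k)|\le\varepsilon_k(\mathbf x)\qquad\text{for all finite }\gamma\in\Omega(\mathbf t).\tag{Q}$$
Here $|\infty-\infty|=0$. For any $\gamma\in\Omega(\mathbf t)$, the sequence $h(\mathbf x,\gamma_k)$ then either converges in $\mathbb R$ or is eventually $+\infty$, and (Q) extends to $\gamma$.

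> **Theorem A.** Assume (M). Every $\psi$-stable quasilocal energy has a translation-invariant Gibbs measure of finite intensity, carried by tempered configurations.

> **Theorem B.** In the ball case, suppose that (M) fails. Then some $\psi$-stable energy, consisting of a one-body term and a pair potential that vanishes for disjoint balls, has no Gibbs measure, stationary or not, tempered or not.

The energy in Theorem B is quasilocal by (i) below. Hence, **in the ball case, every $\psi$-stable quasilocal energy has a Gibbs measure if and only if (M) holds.** Necessity concerns this class of energies, not each individual model. I do not claim it for grains of general shape.

### Energies satisfying (Q)

**(i) Finite range between grains.** Suppose $h(\mathbf x,\gamma)$ depends only on the points whose grains are within distance $\rho$ of the grain of $\mathbf x$. Those grains meet $B_l$, where $l=\lceil|x|+r(m)+\rho+1\rceil$. On $\Omega(\mathbf t)$ their locations therefore lie in $B_{l+t_l}$. So (Q) holds with $w\equiv1$.

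**(ii) The range hypotheses of [RZ] and [P].** Take $w=w_\delta$, assuming it is a weight. Let $j$ be the least integer with $x\in\Lambda_j$ and $w(m)\le j$. For finite $\gamma\in\Omega(\mathbf t)$, both $\gamma$ and $\gamma\cup\mathbf x$ lie in $\mathcal M^{\lceil t_0\rceil+j}$, and $h(\mathbf x,\gamma)$ is the difference of their conditional energies in $\Lambda_j$. Under either range hypothesis, these depend only on a bounded region determined by $j$ and $t_0$. So (Q) holds.

**(iii) Infinite range.** Condition (Q) is preserved on adding a pair potential bounded in absolute value by $w(m)w(m')\phi(|x-x'|)$, where $\phi$ is decreasing and $\int_0^\infty\phi(s)s^{d-1}ds<\infty$. Indeed, for $k\ge2|x|$ the additional error is at most $w(m)t_0\sum_{j\ge0}(2^{j+1}k)^d\phi(2^{j-1}k)$, which tends to $0$.

### Consequences

**Corollary 1.** *For hereditary energies, the existence theorems of [RZ] and [P] hold without $(\mathcal H_{loc.st})$, and with $(\mathcal H_m)$ weakened to $\int e^{c'\|m\|^{d+\delta}}dR<\infty$ for some $c'>c$.*

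*Proof.* Take $\psi=cw_\delta$. Then (M) holds, $w_\delta$ is a weight, and (ii) applies. ∎

Heredity is not an additional hypothesis: it follows from $(\mathcal H_{loc.st})$, which excludes conditional energies equal to $-\infty$.

**Corollary 2 (exact critical activity).** *In the ball case, let $R(r>s)=\exp(-(\kappa+o(1))|B_s|)$ with $0<\kappa<\infty$. Every quasilocal energy with $H(\gamma)\ge-c|\gamma|$ has a Gibbs measure if and only if $z\le\kappa e^{-c}$.*

*Proof.* Here $a=ze^c$, and (M) says that $a\le\kappa$. ∎

**Corollary 3 (Brownian paths).** *Let $R$ be Wiener measure on paths $m:[0,1]\to\mathbb R^d$, and let $K_m=m([0,1])$. In every dimension and at every activity, every quasilocal energy with $H(\gamma)\ge-c|\gamma|$ has a stationary Gibbs measure.*

*Proof.* Let $N$ be the number of successive unit displacements completed by time $1$, and let $T$ be the exit time from $B_1$. Then $V_l\le(N+1)|B_{l+1}|$, and $R(N\ge n)\le e^s(\mathbb Ee^{-sT})^n$ for all $s>0$. Since $\mathbb Ee^{-sT}\to0$ as $s\to\infty$, $V_l$ has all exponential moments. ∎

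By (i), this covers the pair potential $\int_0^1\varphi(x+m(s)-x'-m'(s))\,ds$ for every stable $\varphi$ of finite range. The path-space examples in [RZ, Z] need both a strongly confining drift and a hard core. The mark laws in Corollaries 2 and 3 violate $(\mathcal H_m)$, the latter when $d\ge2$.

### Origin of the methods

Entropy as a compactness tool comes from [GZ], as used in [D, DV, RZ]. Conditioning a limit on a good event appears in [DDG], and strict entropy bounds are used against degenerate limits in [DH]. Here we discard the part of the finite-volume measures affected by giant grains, and show that positive mass remains.

Theorem B uses renormalised activities, in the spirit of the dyadic cube model of [JN], where condensation also obstructs existence. It also uses the two-copy exchange argument of [vdB].

## 3. Preliminaries

Assume $a<\infty$. Replacing $H$ by $H+\sum\psi$ and $zR$ by $\nu$ changes neither the Gibbs measures nor (Q). **From now on $H\ge0$, and the reference intensity is $\sigma=dx\otimes\nu$.**

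Let $\pi_\Lambda$ be the Poisson law of intensity $\sigma$ in $\Lambda$. For $W\subset\mathcal E$, let $\mathcal L_W=\sum_{n\ge0}(\sigma|_W)^{\otimes n}/n!$, viewed as a measure on finite configurations.

The next lemma is the classical Georgii–Nguyen–Zessin characterisation [NZ]. We recall the proof because finiteness of the partition function is a conclusion, not a hypothesis.

**Lemma 4.** *Let $P$ be carried by a set of admissible configurations that is closed under deleting points and under admissible additions of a point. Suppose that on this set each sequence $h(\mathbf x,\gamma_k)$ converges in $\mathbb R$ or is eventually $+\infty$. Then $P$ is a Gibbs measure if and only if, for all measurable $F\ge0$,*
$$\mathbb E\sum_{\mathbf x\in\gamma}F(\mathbf x,\gamma\setminus\mathbf x)=\mathbb E\int F(\mathbf x,\gamma)e^{-h(\mathbf x,\gamma)}\sigma(d\mathbf x).\tag{1}$$
*In that case, for each measurable $W\subset\mathcal E$ with bounded locations, the law of $\gamma\cap W$ given $\xi=\gamma\setminus W$ is proportional to $e^{-H(\zeta\mid\xi)}\mathcal L_W(d\zeta)$.*

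*Proof.* The DLR equations give (1) by Mecke's formula. Conversely, $H(\zeta\mid\gamma)$ is a telescoping sum of values of $h$, so iterating (1) gives
$$\mathbb E\sum_{\zeta\subset\gamma\cap W}F(\zeta,\gamma\setminus\zeta)=\mathbb E\int F(\zeta,\gamma)e^{-H(\zeta\mid\gamma)}\mathcal L_W(d\zeta).$$
With $F(\zeta,\xi)=f(\zeta,\xi)1_{\{\xi\cap W=\emptyset\}}$, this reads
$$\mathbb Ef(\gamma\cap W,\gamma\setminus W)=\mathbb E\Big[1_{\{\gamma\cap W=\emptyset\}}\int f(\zeta,\gamma)e^{-H(\zeta\mid\gamma)}\mathcal L_W(d\zeta)\Big].$$
Put $Z_W(\xi)=\int e^{-H(\zeta\mid\xi)}\mathcal L_W(d\zeta)\ge1$. The identity shows that the law of $\gamma\setminus W$ has density $Z_W(\xi)1_{\{\xi\cap W=\emptyset\}}$ with respect to $P$. Hence $Z_W(\gamma\setminus W)<\infty$ almost surely, and the conditional law is as stated. ∎

## 4. Proof of Theorem A

If $H(\{(0,m)\})=\infty$ for $\nu$-almost every $m$, the point mass at the empty configuration is a Gibbs measure. We exclude this case.

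Let $P_n=Z_n^{-1}e^{-H}\pi_{\Lambda_n}$ be the finite-volume Gibbs measure, with expectation $\mathbb E_n$. Let $\bar P_n$ be the law of the translate $\gamma-u$, where $\gamma\sim P_n$ and $u$ is independent and uniform in $\Lambda_n$. It is carried by finite admissible configurations.

### Step 1. A strict entropy bound

We claim that there is $p\in(0,a)$ with
$$Z_n\ge e^{-(a-p)|\Lambda_n|}\qquad\text{for all large }n.\tag{2}$$

Choose $M$ such that
$$S'=\{m:\ H(\{(0,m)\})\le M,\ r(m)\le M,\ w(m)\le M\}$$
has positive $\nu$-measure. A single set $\Omega(\mathbf t)$ contains all admissible configurations with marks in $S'$ and mutual distances at least $1$. For this $\mathbf t$, choose $k\ge1$ such that $S''=\{m\in S':\varepsilon_k(0,m)\le1\}$ has positive measure.

Let $\gamma$ be finite, with marks in $S''$ and mutual sup-norm distances greater than $k$. Add its points one at a time. Translation invariance and (Q) give $H(\gamma)\le(M+1)|\gamma|$.

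Let $N_n$ be the number of cubes $(k+2)j+[0,1)^d$, $j\in\mathbb Z^d$, contained in $\Lambda_n$. Consider configurations with marks in $S''$, at most one point in each of these cubes, and no other points. They give
$$Z_n\ge e^{-a|\Lambda_n|}\big(1+e^{-M-1}\nu(S'')\big)^{N_n}.$$
Since $N_n/|\Lambda_n|\to(k+2)^{-d}$, this proves (2). We keep only the $n$ for which (2) holds.

As $H\ge0$, the relative entropy satisfies $I(P_n\mid\pi_{\Lambda_n})\le-\log Z_n\le(a-p)|\Lambda_n|$. The entropy inequality $\int X\,dP\le I(P\mid\pi)+\log\int e^Xd\pi$ now gives, for measurable $f\ge0$ on $S$,
$$\frac1{|\Lambda_n|}\mathbb E_n\sum_{(x,m)\in\gamma}f(m)\le a-p+\int(e^f-1)\,d\nu.\tag{3}$$

### Step 2. Giant grains are absent with positive probability

Let $G_{l,L}$ be the event that no grain with $r(m)>L$ meets $B_l$. Pass to a subsequence along which $q_{l,L}=\lim_n\bar P_n(G_{l,L})$ exists for all integers $l,L\ge1$. Put
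$$q_l=\sup_Lq_{l,L},\qquad q=\inf_lq_l.$$

Fix $\lambda\in(a-p,a)$. The shifts $u$ for which $x-u+K_m$ meets $B_l$ form a set of volume $V_l(m)$. So (3), with $f=\lambda V_l1_{\{r>L\}}$, gives
$$\bar P_n(G_{l,L}^c)\le\frac1\lambda\Big(a-p+\int_{\{r>L\}}e^{\lambda V_l}d\nu\Big).$$
By (M), the integral tends to $0$ as $L\to\infty$. Hence
$$q\ge1-\frac{a-p}{\lambda}>0.$$

### Step 3. The tempered part has mass exactly $q$

Since $\Omega(\mathbf t)\subset G_{l,\lceil t_l\rceil}$ for every $l$, we have
$$\limsup_n\bar P_n(\Omega(\mathbf t))\le q\qquad\text{for every }\mathbf t.\tag{4}$$
We show that this bound is nearly attained.

Let $\varepsilon>0$, and choose integers $s_l$ with $q_l-q_{l,s_l}\le\varepsilon2^{-l}$. For $l\le N$ and $L\ge s_l$, the set $G_{N,L}\setminus G_{l,s_l}$ is contained in $G_{l,L}\setminus G_{l,s_l}$, whose limiting probability is at most $\varepsilon2^{-l}$. Summing over $l\le N$ and letting $L\to\infty$ gives
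$$\liminf_n\bar P_n\Big(\bigcap_{l\le N}G_{l,s_l}\Big)\ge q-\varepsilon .$$
Choose $n_1<n_2<\cdots$ such that this probability is at least $q-2\varepsilon$ for $n\ge n_N$.

Each $\bar P_n$ is carried by finite configurations. We can therefore choose a non-decreasing sequence $t_l\ge s_l$, $l\ge1$, with
$$\bar P_n(\text{some point has }r(m)>t_l)\le\varepsilon\qquad\text{for all }n<n_l.$$
For $n_N\le n<n_{N+1}$, use the first bound for the indices $l\le N$, and the second with $t_{N+1}$ for all larger indices. This gives $\bar P_n(\bigcap_{l\ge1}G_{l,t_l})\ge q-3\varepsilon$ for all $n\ge n_1$.

Next apply the weak-type Hardy–Littlewood maximal inequality to the finite measure $\sum_{(x,m)\in\gamma} w(m)\delta_x$. It gives
$$\bar P_n\Big(\sup_{l\ge1}\ l^{-d}\sum_{|x|\le l}w(m)>t_0\Big)\le\frac{C_d}{t_0|\Lambda_n|}\,\mathbb E_n\sum_{(x,m)\in\gamma}w(m).$$
By (3), applied to a small multiple of $w$, the right side is at most $\varepsilon$ for large $t_0$, uniformly in $n$. Thus $\liminf_n\bar P_n(\Omega(\mathbf t))\ge q-4\varepsilon$.

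Consequently there are sequences $\mathbf t^1\le\mathbf t^2\le\cdots$ such that $\Omega_i=\Omega(\mathbf t^i)$ satisfies $\liminf_n\bar P_n(\Omega_i)\ge q-1/i$. Applying (4) to the coordinatewise maximum of $\mathbf t$ and $\mathbf t^i$ gives
$$\limsup_n\bar P_n\big(\Omega(\mathbf t)\setminus\Omega_i\big)\le1/i\qquad\text{for every }\mathbf t.\tag{5}$$

### Step 4. The limit of the tempered part

Fix $l$. Viewed as a law in $\Lambda_{n+l}$, the measure $P_n$ has entropy at most $a|\Lambda_{n+l}|$ relative to $\pi_{\Lambda_{n+l}}$. Entropy relative to a Poisson law is convex, and it is superadditive over disjoint regions. Group the cubes $\Lambda_l+u$, $u\in\Lambda_n$, into disjoint families according to $u$ modulo $2l\mathbb Z^d$. It follows that the $\Lambda_l$-marginal of $\bar P_n$ has entropy at most
$$a|\Lambda_l|\,|\Lambda_{n+l}|/|\Lambda_n|$$
relative to $\pi_{\Lambda_l}$.

The densities of these marginals are therefore uniformly integrable, and so are the smaller densities of the marginals of $1_{\Omega_i}\bar P_n$. Use the Dunford–Pettis theorem, a diagonal argument and Kolmogorov's extension theorem. Along a subsequence, we obtain finite measures $\mu_1\le\mu_2\le\cdots$ such that
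$$\int_{\Omega_i}F\,d\bar P_n\longrightarrow\int F\,d\mu_i\tag{6}$$
for every $i$ and every bounded measurable local $F$.

A configuration $\gamma$ lies in $\Omega_i$ if and only if every $\gamma_k$ does. Hence $\mu_i$ is carried by $\Omega_i$. The increasing limit $\mu=\lim_i\mu_i$ has mass $q$ and is carried by tempered configurations. It has finite intensity, by (3) with $f=1$ and truncation in (6).

To prove translation invariance, let $A$ be a local event and $v\in\mathbb R^d$. The total variation distance between $\bar P_n$ and its translate by $v$ tends to $0$. Also $\Omega_i+v$ is contained in some $\Omega(\mathbf t)$. So (5) gives
$$\mu_i(A-v)=\lim_n\bar P_n\big(A\cap(\Omega_i+v)\big)\le\mu_i(A)+1/i.$$
Hence $\mu(A-v)\le\mu(A)$, and equality follows by symmetry.

### Step 5. The Gibbs property

We pass to the limit in a form of (1) with bounded coefficients, the form familiar from Barker's acceptance rule. This is what makes local stability unnecessary. Put
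$$g=\frac1{1+e^{-h}}\in(0,1],\qquad\text{so that}\qquad ge^{-h}=1-g.$$

Fix a cube $\Delta$ and an integer $M$. Let $f(\mathbf x,\gamma)\in[0,1]$ be measurable, depend on $\gamma$ only through a fixed bounded region, and vanish outside
$$D=\{(\mathbf x,\gamma):\ x\in\Delta,\ r(m)+w(m)\le M,\ |\gamma_\Delta|\le M\}.$$
For tempered $\gamma$, define
$$A(\gamma)=\sum_{\mathbf x\in\gamma}(fg)(\mathbf x,\gamma\setminus\mathbf x),\qquad A'(\gamma)=\int\big(f(1-g)\big)(\mathbf x,\gamma)\,\sigma(d\mathbf x).$$
These are bounded by $M+1$ and $a|\Delta|$ respectively.

We first check that (6) holds for $A$ and $A'$. Replacing $g(\mathbf x,\gamma)$ by $g(\mathbf x,\gamma_k)$ makes them local. Since $g$ is a $1$-Lipschitz function of $h$, (Q) bounds the resulting errors on $\Omega_i$ by
$$1_{\{|\gamma_\Delta|\le M+1\}}\sum_{\mathbf x\in\gamma_\Delta}\min(1,\varepsilon_k(\mathbf x))\qquad\text{and}\qquad\int_{\Delta\times S}\min(1,\varepsilon_k)\,d\sigma.$$
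These bounds are local, uniformly bounded, and tend to $0$ pointwise. Letting $n\to\infty$ and then $k\to\infty$ proves the claim.

By Mecke's formula and heredity, $P_n$ satisfies (1) for test functions supported on $x\in\Lambda_n$. The proportion of $u\in\Lambda_n$ with $\Delta+u\not\subset\Lambda_n$ tends to $0$. Using translates of the test function $fg1_{\Omega_i}$, we obtain
$$\int\sum_{\mathbf x\in\gamma}(fg)(\mathbf x,\gamma\setminus\mathbf x)\,1_{\Omega_i}(\gamma\setminus\mathbf x)\,d\bar P_n=\int_{\Omega_i}A'\,d\bar P_n+o(1).$$
The integrand on the left is at most $M+1$ and equals $A$ on $\Omega_i$. It vanishes on admissible configurations outside $\Omega(\mathbf t^i+M)$, where $M$ is added to every coordinate. By (5),
$$\Big|\int(A-A')\,d\mu_i\Big|\le\frac{M+1}i .$$
Letting $i\to\infty$ gives $\int A\,d\mu=\int A'\,d\mu$.

A monotone class argument removes the locality of $f$. Letting $M\to\infty$ and then $\Delta\uparrow\mathbb R^d$ extends the identity to all measurable $f\ge0$. The choice $f=F/g$ gives (1) for $\mu/q$. By Lemma 4, $\mu/q$ is a Gibbs measure. ∎

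## 5. A hard-core mixture with no Gibbs measure

Fix $\theta\in(0,1)$. Consider activities $b_k>0$ and radii $0=r_0<r_1<r_2<\cdots$ with
$$100\,r_{k-1}\le\delta_k:=(1-\theta)r_k.\tag{7}$$
A point $(x,k)$ of $X=\mathbb R^d\times\{1,2,\dots\}$ has *level* $k$. Points $(x,j)$ and $(y,k)$ *conflict* if $|x-y|\le D_{jk}$, where
$$D_{kk}=2r_k,\qquad D_{jk}=D_{kj}=\theta r_k+2r_j\quad(j<k).$$
By (7),
$$\theta(r_j+r_k)\le D_{jk}\le r_j+r_k,\tag{8}$$
$$D_{kl}-r_k\ge D_{jl}\qquad\text{for }j<k\le l.\tag{9}$$

Write $\mathbf x\sim\omega$ if $\mathbf x$ conflicts with no point of $\omega$. A *mixture on* a Borel set $U\subset X$ is a random set $\omega\subset U$, locally finite on each level, such that for all measurable $F\ge0$,
$$\mathbb E\sum_{\mathbf x\in\omega}F(\mathbf x,\omega\setminus\mathbf x)=\sum_kb_k\int1_U(x,k)\,\mathbb E\big[F((x,k),\omega)\,1_{\{(x,k)\sim\omega\}}\big]dx.\tag{10}$$
Such an $\omega$ is almost surely free of conflicts.

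**Proposition 5.** *Let $\varepsilon>0$ and let $\mathcal R$ be an infinite set of positive integers. There are $r_k\in\mathcal R$ satisfying (7), and $0<b_k\le e^{\varepsilon|B_{r_k}|}$, for which no mixture on $X$ exists.*

We will tune $b_k$ to compensate the cost of clearing away the lower levels. Every level then covers the origin with probability bounded below, although at most one level can do so.

### 5.1 Renormalised activities

Let $U$ have bounded locations and levels. Write $\mathcal L_U$ for the measure of Section 3 with intensities $b_k\,dx$. Let $Z(U)$ be the $\mathcal L_U$-mass of the conflict-free configurations, and let $Q_U$ be the corresponding probability measure. Then $Q_U$ is the law of a mixture on $U$, and
$$Q_U(\omega\cap C=\emptyset)=Z(U\setminus C)/Z(U).$$
The proof of Lemma 4 applies to any mixture and any such bounded subset $W$ of its domain. Given $\omega\setminus W$, the law of $\omega\cap W$ is $Q_{W'}$, where $W'=\{\mathbf x\in W:\mathbf x\sim\omega\setminus W\}$.

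Put
$$W_k=B_{r_k}\times\{1,\dots,k-1\},\qquad W_k^-=B_{r_k-2r_{k-1}}\times\{1,\dots,k-1\}.$$
Let $C_k\subset W_k^-$ be the set of points of level less than $k$ that conflict with $(0,k)$. Define
$$\eta=\frac{2^{-d}}{100},\qquad\alpha_k=\frac\eta{|B_{r_k}|},\qquad v_k=Q_{W_k}(\omega\cap C_k=\emptyset),\qquad b_k=\frac{\alpha_k}{v_k}.$$
This is a recursive definition, since $v_k$ involves only the activities of lower levels. We shall arrange that
$$\tfrac12v_k\le Q_U(\omega\cap C_k=\emptyset)\le2v_k\qquad\text{whenever }W_k^-\subset U\subset W_k.\tag{$I_k$}$$

We first record three consequences of $(I_k)$. Let $\omega$ be a mixture on $U\supset x+W_k$, and let $\omega_{\ge k}$ be its points of level at least $k$.

Suppose $(x,k)\sim\omega_{\ge k}$. By (9), no point of $x+W_k$ conflicts with $\omega_{\ge k}$. Lower-level points outside $x+W_k$ conflict with no point of $x+W_k^-$. Conditioning on $\omega\setminus(x+W_k)$ and using $(I_k)$ gives
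$$\tfrac12v_k\le\mathbb P\big(\omega\cap(x+C_k)=\emptyset\mid\omega_{\ge k}\big)\le2v_k\quad\text{on }\{(x,k)\sim\omega_{\ge k}\}.\tag{11}$$

Call $(x,k)$ *interior* to $U$ if $B(x,r_k)\times\{1,\dots,k\}\subset U$. Let $F(x,\omega)\ge0$ depend on $\omega$ only through $\omega_{\ge k}$, and vanish unless $(x,k)$ is interior. By (10) and (11),
$$\tfrac12\alpha_k\,\mathcal I(F)\le\mathbb E\sum_{(x,k)\in\omega}F\big(x,\omega\setminus(x,k)\big)\le2\alpha_k\,\mathcal I(F),\tag{12}$$
where $\mathcal I(F)=\int\mathbb E[F(x,\omega)1_{\{(x,k)\sim\omega_{\ge k}\}}]\,dx$.

Finally, apply (12) repeatedly to a sum over tuples of distinct points, always removing a point of lowest level. If $(I_j)$ holds for the levels involved, then on tuples of interior points the factorial moment densities satisfy
$$\rho\big((x_1,j_1),\dots,(x_n,j_n)\big)\le\prod_{i=1}^n2\alpha_{j_i}.\tag{13}$$

### 5.2 Choice of the radii

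An *induced path* is a sequence $(x_1,j_1),\dots,(x_n,j_n)$, with $n\ge1$, in which two different terms conflict exactly when they are consecutive. Give the induced paths with $x_1=0$ the weight
$$\prod_{i=1}^n(4\alpha_{j_i})\,dx_2\cdots dx_n .$$
Let $\Gamma_k$ be the resulting measure of the endpoint $x_n$, summed over all $n$ and all levels $j_i\le k$. Put $\Gamma_0=0$.

We choose $r_k$ inductively so that $(I_k)$ holds, $b_k\le e^{\varepsilon|B_{r_k}|}$, and
$$\int e^{|u|/r_k}\,\Gamma_k(du)<\infty.\tag{$J_k$}$$
Suppose this has been done for all lower levels. Put
$$T_k=|B_{r_k}|\int_{|u|\ge\delta_k/2}e^{|u|/r_k}\,\Gamma_{k-1}(du).$$
Then $T_1=0$. For $k\ge2$, $(J_{k-1})$ bounds $T_k$ by a constant times $|B_{r_k}|e^{-\delta_k/(4r_{k-1})}$, which tends to $0$ as $r_k\to\infty$. We can therefore choose $r_k\in\mathcal R$ so large that (7) holds and
$$T_k\le\tfrac12,\qquad\alpha_k\le\min(1,\varepsilon2^{-k-2}),\tag{14}$$
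$$\sum_{j<k}b_j\,|B_{r_k}\setminus B_{r_k-r_j}|\le\tfrac\varepsilon2|B_{r_k}|,\qquad|B_{\theta r_k+3r_{k-1}}\setminus B_{\theta r_k}|\le2^{-k}|B_{r_k}|.\tag{15}$$

**Proof of $(J_k)$.** Paths with no vertex of level $k$ contribute a finite amount, by induction. Cut every other path at its vertices of level $k$, and integrate over increments. Consider two successive such vertices, translated to $0$ and $y$. There are two cases.

- They are consecutive in the path. Then $|y|\le2r_k$.
- They are joined by an induced path of lower levels, with displacement $u$. Its ends lie within $\theta r_k+2r_{k-1}\le r_k-\delta_k/2$ of $0$ and of $y$ respectively. Since the whole path is induced, $|y|>2r_k$. Hence $|u|\ge\delta_k$ and $|y|\le2r_k+|u|$.

The total weight of one such step, including the factor $4\alpha_ke^{|y|/r_k}$, is therefore at most
$$4\alpha_ke^2\big(2^d|B_{r_k}|+|B_{r_k}|T_k\big)=4\eta e^2(2^d+T_k)<\tfrac12.$$
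The pieces before the first and after the last vertex of level $k$ each contribute a factor at most $1+e|B_{r_k}|\int e^{|u|/r_k}\Gamma_{k-1}(du)$, which is finite. Summing the geometric series proves $(J_k)$.

**Proof of $(I_k)$.** The case $k=1$ is trivial. Let $U$ and $U'$ lie between $W_k^-$ and $W_k$. Take independent $\omega$ and $\omega'$ with laws $Q_{U\setminus C_k}$ and $Q_{U'}$. Join conflicting points of $\omega\cup\omega'$ by edges. Let $\mathcal C$ be the event that some component meets both $C_k$ and the complement of $W_k^-$.

Edges have length at most $2r_{k-1}$. So on $\mathcal C$ there is a path inside the annulus
$$\theta r_k+4r_{k-1}\le|x|\le r_k-4r_{k-1}$$
whose endpoints are at least $\delta_k-12r_{k-1}\ge\delta_k/2$ apart. A path in the annulus between these endpoints with the fewest vertices is induced.

Points of level less than $k$ in the annulus are interior to both $U\setminus C_k$ and $U'$. By (13) and independence, the factorial moment densities of $\omega\cup\omega'$ there are at most $\prod4\alpha_{j_i}$. Counting induced paths gives
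$$\mathbb P(\mathcal C)\le|B_{r_k}|\,\Gamma_{k-1}\big(\{|u|\ge\delta_k/2\}\big)\le T_k\le\tfrac12.$$

Now exchange between $\omega$ and $\omega'$ all points in components that meet $C_k$. For each fixed union, this is a bijection of its two-colourings, so it preserves $\mathcal L_{W_k}\otimes\mathcal L_{W_k}$. It creates no conflicts. Off $\mathcal C$ it moves only points of $W_k^-$, and it produces a pair of configurations in $U$ and $U'\setminus C_k$. Hence
$$\tfrac12Z(U\setminus C_k)\,Z(U')\le Z(U)\,Z(U'\setminus C_k).$$
Taking first $U'=W_k$ and then $U=W_k$ gives $(I_k)$.

**Proof that $b_k\le e^{\varepsilon|B_{r_k}|}$.** Let $Y_j=B_{r_k}\times\{1,\dots,j\}$ for $0\le j<k$. Separating the points of level $j\ge1$ gives
$$Z(Y_j)=\sum_{n\ge0}\frac{b_j^n}{n!}\int Z\Big(Y_{j-1}\setminus\bigcup_{i\le n}(x_i+C_j)\Big)\,dx_1\cdots dx_n,$$
where the $x_i\in B_{r_k}$ have mutual distances greater than $2r_j$.

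Remove the sets $x_i+C_j$ one at a time. Each removal multiplies the partition function by a void probability, which is at most $1$. If $|x_i|\le r_k-r_j$, the current domain contains $x_i+W_j$, and (11) bounds this probability by $2v_j$. Hence
$$\log Z(Y_j)\le\log Z(Y_{j-1})+2\alpha_j|B_{r_k}|+b_j|B_{r_k}\setminus B_{r_k-r_j}|.$$
Summing over $j<k$ and using (14) and (15) gives $\log Z(W_k)\le\varepsilon|B_{r_k}|$. Since $v_k\ge1/Z(W_k)$ and $\alpha_k\le1$, the bound on $b_k$ follows. This completes the induction.

### 5.3 Proof of Proposition 5

Suppose $\omega$ is a mixture on $X$. Let $p_k$ be the expected number of its points of level $k$ located in $B_{\theta r_k}$. By (8), any two such points conflict, whatever their levels. Therefore
$$\sum_kp_k\le1.$$

Fix $x\in B_{\theta r_k}$. By (12), the point $(x,k)$ conflicts with a point of $\omega$ of level $k$ with probability at most $2\alpha_k|B_{2r_k}|=1/50$.

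A point $(y,l)$ with $l>k$ that conflicts with $(x,k)$ satisfies $|y|\le\theta r_l+3r_{l-1}$. By (12) and (15), $\omega$ contains such a point of level $l$ with probability at most $p_l+2^{-l}$.

So for all large $k$, uniformly in $x\in B_{\theta r_k}$,
$$\mathbb P\big((x,k)\sim\omega_{\ge k}\big)\ge1-\tfrac1{50}-\sum_{l>k}(p_l+2^{-l})\ge\tfrac12.$$
The lower bound in (12) now gives
$$p_k\ge\tfrac14\alpha_k|B_{\theta r_k}|=\tfrac14\eta\theta^d$$
for all large $k$. This contradicts $\sum_kp_k\le1$. ∎

## 6. Proof of Theorem B

If $a=\infty$, take $H=-\sum\psi(m)$ in the original normalisation. Every partition function in a set of positive volume is then infinite, so there is no Gibbs measure.

Now let $a<\infty$ and use the normalisation of Section 3. We must construct an energy $H\ge0$. The idea is that small particles pay an energy unless a large ball shelters them. Integrating them out gives the large balls the activities of Proposition 5.

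**Parameters.** Since (M) fails, there are $0<\lambda<\lambda_1<a$ with $\int e^{\lambda|B_{r(m)}|}\nu(dm)=\infty$. Consequently there are infinitely many integers $s$ with
$$\nu(s\le r<s+1)\ge e^{-\lambda_1|B_s|}.\tag{16}$$
Otherwise the integral would converge, by comparison with $\sum_se^{\lambda|B_{s+1}|-\lambda_1|B_s|}$.

Choose $s_0$ and $\beta$ large, $\theta<1$ close to $1$, and $\varepsilon>0$ small, so that
$$S_0=\{r<s_0\},\qquad\tau=(1-e^{-\beta})\nu(S_0)$$
satisfy $\tau\theta^d\ge\lambda_1+\varepsilon$. Apply Proposition 5, with $\mathcal R$ the set of integers $s\ge s_0$ satisfying (16).

For $k\ge1$, put $S_k=\{r_k\le r<r_k+1\}$ and define $u_k$ by
$$\nu(S_k)\,e^{-u_k}\,e^{\tau|B_{\theta r_k}|}=b_k.\tag{17}$$
By (16) and the bound on $b_k$, we have $u_k\ge(\tau\theta^d-\lambda_1-\varepsilon)|B_{r_k}|\ge0$.

**The energy.** Call points with marks in $S_0$ *small*. A point $(x,m)$ with $m\in S_k$, $k\ge1$, is *large*; it has level $k$ and *core* $B(x,\theta r_k)$. The one-body energy is $\beta$ on $S_0$, $u_k$ on $S_k$, and $+\infty$ on all other marks. The pair potential equals

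- $+\infty$ for two large points that conflict in the sense of Section 5;
- $-\beta$ for a large point and a small point located in its core;
- $0$ otherwise.

By (8), the pair potential vanishes for disjoint balls, and the cores in an admissible configuration are disjoint. Each small point therefore lies in at most one core, so $H\ge0$. For every admissible $\gamma$ and every $\mathbf x$, the sequence $h(\mathbf x,\gamma_k)$ is eventually constant. Lemma 4 thus applies without any temperedness assumption.

**Non-existence.** Suppose $P$ is a Gibbs measure, and let $\omega\subset X$ record the locations and levels of the large points. For $m\in S_k$ and an unoccupied location $x$,
$$e^{-h((x,m),\gamma)}=e^{-u_k}\,1_{\{(x,k)\sim\omega\}}\,e^{\beta N},$$
where $N$ is the number of small points in $B(x,\theta r_k)$.

Apply Lemma 4 with $W=B(x,\theta r_k)\times S_0$, noting that $\gamma\setminus W$ determines $\omega$. On the event $\{(x,k)\sim\omega\}$, the ball $B(x,\theta r_k)$ meets no core. Given $\gamma\setminus W$, the variable $N$ is then Poisson with mean $e^{-\beta}\nu(S_0)|B_{\theta r_k}|$. Hence, on this event,
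$$\mathbb E\big[e^{\beta N}\mid\omega\big]=e^{\tau|B_{\theta r_k}|}.$$

Insert this into (1), for test functions depending only on $(x,k)$ and $\omega$, and use (17). The result is (10) with $U=X$. So $\omega$ is a mixture on $X$, contradicting Proposition 5. ∎
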